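\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\pb}{\overline\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frk}{\mathfrak k}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Uniqueness of toric Sasaki-Einstein metrics]
{An elementary proof of the uniqueness of compact toric Sasaki-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cho, Futaki and Ono showed that the compatible Einstein metrics on a compact
toric Sasaki manifold form a single orbit of a connected group of automorphisms.
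We give a short proof which uses no geodesics, energy functionals or Pr\'ekopa
inequality. For two torus invariant metrics we consider the map of $\R^n$ which
matches their moment maps. Integration by parts shows that its Jacobian matrix
and the inverse of this matrix both have mean trace $n$, and this forces the map
to be a translation.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CFO} Cho, Futaki and Ono complemented the existence theorem of
\cite{FOW} for toric Sasaki-Einstein metrics with a uniqueness theorem. Our aim
is to derive this uniqueness theorem from integration by parts and the conjugacy
of maximal compact subgroups.

Let $(S,g)$ be a compact connected Sasaki manifold of dimension $2n-1\ge 3$. Its
cone $C(S)=S\times\R^+$, with the metric $dr^2+r^2g$, is a K\"ahler manifold of
complex dimension $n$. We write
$$
\xi=J(r\p_r),\qquad \eta=i(\pb-\p)\log r,\qquad \omega^T=\tfrac12 d\eta
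$$
for the Reeb field, the contact form and the transverse K\"ahler form. We call $S$
\emph{toric} when an $n$-torus $T$ acts effectively on the cone by holomorphic
isometries. A Sasaki metric on $S$ is \emph{compatible} with $g$ when its Reeb
field and its transverse holomorphic structure are those of $g$.

The vector field $E=\frac12(r\p_r-i\xi)$ is holomorphic. The biholomorphisms of
$C(S)$ preserving $E$ form the \emph{automorphism group of the transverse
holomorphic structure}. We denote it by $\Aut$, and its identity component by $G$.
It acts on $S=C(S)/\R^+$ and on the compatible metrics.

A basic function $\psi$, that is, one with $\xi\psi=0$, defines a diffeomorphism
$\sigma_\psi(p)=\exp(\psi(p)\xi)\,p$ of $S$ which slides points along the Reeb
orbits. It changes a contact form by $d\psi$ and has no effect on the transverse
K\"ahler structure. In \cite{CFO} compatible metrics are compared through their
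transverse K\"ahler forms, so metrics which differ by a slide count as the same.
We follow this convention, but record the slide in the statement.

\begin{theorem}[{\cite[Theorem 1.1]{CFO}}]\label{main}
Let $(S,g)$ be a compact toric Sasaki manifold. Then $G$ acts transitively on the
Sasaki-Einstein metrics compatible with $g$. More precisely, for any two such
metrics $g_0$, $g_1$ there are $h\in G$ and a basic function $\psi$ with
$$
\omega_0^T=h^*\omega_1^T,\qquad g_0=\sigma_\psi^*h^*g_1 .
$$
\end{theorem}

The metrics $g_0$ and $g_1$ are not assumed to be $T$-invariant. The hypotheses
$c_1^B>0$ and $c_1(D)=0$ of \cite{CFO} hold whenever an Einstein metric exists,
and we shall not need them.

The proof in \cite{CFO} adapts an argument of Guan \cite{Guan}. A segment of
symplectic potentials is shown to give a smooth geodesic of transverse K\"ahler
metrics, along which the second variation of the K-energy is examined. The toric
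assumption was removed by Nitta and Sekiya \cite{NS}, using the continuity method
of Bando and Mabuchi \cite{BM}, and another general proof \cite{DS} rests on
Berndtsson's convexity theorem \cite{Bern}. For $T$-invariant metrics the shortest
earlier route we know is that of Berman \cite{Ber}, who reduces the problem to the
real Monge-Amp\`ere equation of Berman and Berndtsson \cite{BB}. Uniqueness for
that equation, and for the more general moment measure problem of
Cordero-Erausquin and Klartag \cite{CK}, is obtained from Pr\'ekopa's inequality
together with the characterization of its cases of equality.

In section 2 we replace all of this by a direct computation. The result,
Proposition \ref{key}, is the smooth case of the uniqueness theorem of \cite{CK};
our contribution is its proof. Integrating the divergence of a transport map by
parts is a device of Cordero-Erausquin \cite{Cor}, used also in \cite{CK}, and the
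formula we need is a form of the Stein identity for moment maps in Fathi
\cite{Fat}. The closest argument we know is in the recent work of Han and Zhu
\cite[Section 5]{HZ}, who couple two measures through their moment maps and
integrate by parts to get stability estimates for strongly convex potentials.
The potentials of a cone are not strongly convex, and our proof needs no bound on
their Hessians.

In section 3 we deduce Theorem \ref{main}. As in \cite{CFO}, we pass to invariant
metrics by the Sasakian version \cite{NT}, \cite{BGS} of Matsushima's theorem
\cite{Mat}. For completeness we prove it by the classical Bochner argument, which
is short on the cone. After that we work on the open orbit only, and need neither
the description of the moment cone nor the boundary behaviour of symplectic
potentials.

\section{Uniqueness of convex potentials}

We explain the idea first for a toric Fano manifold. There an invariant
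K\"ahler-Einstein metric is given by a convex function $f$ on $\R^n$ such that
$\nabla f$ carries $e^{-f}dx$ to the Lebesgue measure of the moment polytope. For
two such functions, the map $\Phi=(\nabla f_1)^{-1}\circ\nabla f_0$ satisfies the
hypotheses of the next proposition. Thus they differ by a translation, that is,
by an element of the complex torus.

\begin{proposition}\label{key}
Let $f_0$, $f_1$ be smooth functions on $\R^n$ with positive definite Hessians,
such that the measures $d\mu_s=e^{-f_s}dx$, $s=0,1$, are finite. If a
diffeomorphism $\Phi$ of $\R^n$ satisfies
$$
\Phi_*\mu_0=\mu_1,\qquad \nabla f_1\circ\Phi=\nabla f_0,
$$
then $\Phi$ is a translation.
\end{proposition}

\begin{proof}
The matrix $D\Phi=(D^2f_1\circ\Phi)^{-1}D^2f_0$ is a product of two positive
definite symmetric matrices, so it is diagonalizable with positive eigenvalues
$\lambda_1,\dots,\lambda_n$. Let $M$ be the common mass of $\mu_0$ and $\mu_1$. We
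integrate by parts, change variables by $\Phi$, and integrate by parts again:
\begin{equation}\label{trace}
\int \tr D\Phi\,d\mu_0=\int\la\Phi,\nabla f_0\ra\,d\mu_0
=\int\la x,\nabla f_1\ra\,d\mu_1=nM .
\end{equation}
Interchanging $f_0$ and $f_1$ gives
$$
\int\tr (D\Phi)^{-1}\,d\mu_0=\int\tr D(\Phi^{-1})\,d\mu_1=nM .
$$
The sum of these two identities says that
$$
\int\sum_{j=1}^n\Big(\lambda_j+\frac1{\lambda_j}-2\Big)\,d\mu_0=0 .
$$
Hence all $\lambda_j$ equal $1$, so $D\Phi=I$ and $\Phi$ is a translation.

It remains to justify the integrations by parts in (\ref{trace}). The formula
\begin{equation}\label{parts}
\int\dv W\,d\mu_s=\int\la W,\nabla f_s\ra\,d\mu_s
\end{equation}
holds for any smooth vector field $W$ such that $|W|\in L^1(\mu_s)$ and both
integrands are bounded below. Indeed, apply it to $\chi(x/R)W$, where $\chi$ is a
radially nonincreasing cut-off function equal to $1$ near $0$, and let
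$R\to\infty$. The term containing $\nabla\chi$ is $O(1/R)$, and the other two
converge by monotone convergence.

Now the open convex set $\{f_1<f_1(0)+1\}$ has finite volume, so it is bounded.
By convexity $f_1\ge c|x|-C$ for some $c,C>0$. Therefore $|x|\in L^1(\mu_1)$, and
$\la x,\nabla f_1\ra\ge f_1(x)-f_1(0)$ is bounded below. Composing with $\Phi$, we
see that $|\Phi|\in L^1(\mu_0)$ and that $\la\Phi,\nabla f_0\ra$ is bounded below.
Also $\dv\Phi>0$. Thus (\ref{parts}) applies to $W=\Phi$ with $s=0$, and to $W=x$
with $s=1$.
\end{proof}

\section{Uniqueness of compatible Sasaki-Einstein metrics}

By a \emph{potential} we mean a smooth function $\rho>0$ on $C(S)$ with
$$
E\rho=\rho,\qquad \omega_\rho:=i\p\pb\rho>0 .
$$
For example $r^2$ is a potential. For any potential, $\frac12\omega_\rho$ is a
K\"ahler cone metric with radial function $\sqrt\rho$. It induces a compatible
Sasaki metric $g_\rho$ on $S\cong\{\rho=1\}$, with contact form
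$\eta_\rho=\frac i2(\pb-\p)\log\rho$. We have $g_{h^*\rho}=h^*g_\rho$ for
$h\in G$. The metric $g_\rho$ is Einstein exactly when $\omega_\rho$ is
Ricci-flat, and in this case we call $\rho$ \emph{Ricci-flat}. The first lemma is
the standard translation of the problem into these terms.

\begin{lemma}\label{potential}
Every Sasaki-Einstein metric $g'$ compatible with $g$ equals
$\sigma_\psi^*g_\rho$ for a Ricci-flat potential $\rho$ and a basic function
$\psi$.
\end{lemma}

\begin{proof}
Let $\eta'$ be the contact form of $g'$. The form $\eta'-\eta$ is basic, and its
differential has type $(1,1)$. The transverse $\p\pb$-lemma \cite{ElK} states that
such a differential equals $i\p\pb\varphi$ for a real basic function $\varphi$.
Put $\rho=r^2e^{\varphi}$. Then $d\eta_\rho=d\eta'$, and $\rho$ is a potential
because $\omega_\rho=\rho\,(d\eta'+i\p\log\rho\wedge\pb\log\rho)>0$. As $g'$ has
positive Ricci curvature, $b_1(S)=0$ by Myers' theorem. So
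$\eta'-\eta_\rho=d\psi$, and $\xi\psi=0$. The Sasaki metrics $g'$ and
$\sigma_\psi^*g_\rho$ have the same Reeb field, contact form and transverse
holomorphic structure, so they coincide.
\end{proof}

Let $\frg$ be the Lie algebra of holomorphic vector fields on $C(S)$ commuting
with $E$. We identify a field $Z$ with the real field $Z+\overline Z$. The elements
of $\frg$ are complete, since they are invariant under dilations and $S$ is
compact. For a potential $\rho$ and any holomorphic field $Z$ we have
$\p_{\bar k}(Z\rho)=Z^j\rho_{j\bar k}$, that is,
\begin{equation}\label{gradient}
Z=\grad(Z\rho),
\end{equation}
where $\grad$ is the $(1,0)$-gradient of $\omega_\rho$. So $Z\rho=0$ implies $Z=0$.
In particular the algebra
$$
\frk_\rho=\{Z\in\frg\ |\ \mathrm{Re}(Z\rho)=0\}
$$
of fields preserving $\rho$ satisfies $\frk_\rho\cap i\frk_\rho=0$.

\begin{lemma}[Matsushima's theorem]\label{matsushima}
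If $\rho$ is Ricci-flat, then $\frg=\frk_\rho\oplus i\frk_\rho$.
\end{lemma}

\begin{proof}
We write covariant derivatives in a unitary frame and sum over repeated indices.
By (\ref{gradient}), $E=\grad\rho$. Let $u$ be a complex function with
$Eu=\overline Eu=u$, and put $\Delta u=u_{k\bar k}$. Differentiating
$\rho_ku_{\bar k}=u$ gives $\rho_ku_{\bar j\bar k}=0$, and Ricci-flatness gives
$u_{\bar j\bar kk}=(\Delta u)_{\bar j}$. Two integrations by parts on $C(S)$ against
$d\nu=e^{-\rho}\omega_\rho^n$ therefore yield
$$
\int u_{\bar j\bar k}\,\bar u_{jk}\,d\nu
=-\int(\Delta u)_{\bar j}\,\bar u_j\,d\nu
=\int\Delta u\,(\Delta\bar u-\bar u)\,d\nu .
$$
By homogeneity the boundary terms are $O(r^{2n}e^{-\rho})$, so they vanish at
both ends of the cone. The left side vanishes exactly when $\grad u$ is
holomorphic. The right side is replaced by its conjugate when $u$ is replaced by
$\bar u$. Hence, if $\grad u$ is holomorphic, so is $\grad\bar u$.

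Apply this to $u=Z\rho$ with $Z\in\frg$. The field $Z'=\grad\bar u$ is
holomorphic and $Z'\rho=\overline E\bar u=\bar u$. Moreover
$[E,Z']\rho=E\bar u-\bar u=0$, so $Z'\in\frg$. Thus $Z-Z'\in\frk_\rho$ and
$Z+Z'\in i\frk_\rho$.
\end{proof}

\begin{lemma}\label{invariant}
If $\rho$ is Ricci-flat, then $h^*\rho$ is $T$-invariant for some $h\in G$.
\end{lemma}

\begin{proof}
The stabilizer of $\rho$ in $\Aut$ is the group of isometries of $(S,g_\rho)$
preserving $\xi$. Its identity component $K$ is thus a compact Lie group, with Lie
algebra $\frk_\rho$. By Lemma \ref{matsushima}, $\dim_\R\frg=2\dim K$ is finite,
so $G$ is a Lie group with Lie algebra $\frg$ \cite[Ch.~I, Theorem 3.1]{Kob}. It
contains $T$, since isometries of the cone preserve the distance $r$ from the apex.

In a connected Lie group every compact subgroup lies in a maximal one, and the
maximal compact subgroups are connected and mutually conjugate
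\cite[Ch.~XV, Theorem 3.1]{Hoch}. Let $K'\supset K$ be a maximal compact subgroup
of $G$. Averaging $\rho$ over $K'$ gives a $K'$-invariant potential $\rho'$. Since
$\frk_{\rho'}\cap i\frk_{\rho'}=0$, we get $\dim K'\le\frac12\dim_\R\frg=\dim K$,
and so $K'=K$. Hence $hTh^{-1}\subset K$ for some $h\in G$, and this $h$ has the
required property.
\end{proof}

We also recall the logarithmic coordinates of a toric cone. A torus which
preserves the primitive $r^2\eta/2$ of the K\"ahler form has isotropic orbits. So
its dimension is at most $n$ if it acts effectively, and therefore $\xi$ lies in
the Lie algebra of $T$. Choose $Z_1,\dots,Z_n\in\frg$ such that the $iZ_j$ form a
basis of this Lie algebra. Then $E=\sum b_jZ_j$ with $b\in\R^n$. By isotropy the
$Z_j$ are independent over $\C$ at a point $p$ with free $T$-orbit, hence outside
a proper analytic subset. The complement of this subset is connected and is a
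union of open orbits of the complexified torus, so it is one orbit. Thus
$$
\pi:\C^n\to C(S),\qquad \pi(z)=\exp\Big(\sum z_jZ_j\Big)p,
$$
is a local biholomorphism with dense image, and $\pi_*(\p/\p z_j)=Z_j$.

\begin{proof}[Proof of Theorem \ref{main}]
The slides form a group normalized by $G$. So by Lemmas \ref{potential} and
\ref{invariant} it suffices to show that two $T$-invariant Ricci-flat potentials
$\rho_0$, $\rho_1$ lie in one $G$-orbit.

Write $\rho_s(\pi(z))=F_s(x)$ with $x=z+\bar z\in\R^n$. The Hessian of $F_s$ is the
matrix of $\omega_{\rho_s}$, so it is positive definite, and $\nabla F_s$ is a
diffeomorphism onto an open set $\Omega_s\subset\R^n$. Ricci-flatness says that
$\ell_s=\log\det D^2F_s$ is affine. The equation $E\rho_s=\rho_s$ reads
\begin{equation}\label{euler}
\la b,\nabla F_s\ra=F_s .
\end{equation}
Hence $F_s(x+tb)=e^tF_s(x)$, and $\Omega_s$ is a cone. The functions
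$\log(\rho_1/\rho_0)$, $Z_j\log\rho_s$ and
$\log(\omega_{\rho_1}^n/\omega_{\rho_0}^n)$ are invariant under dilations, so they
are bounded on $C(S)$. This gives a constant $C>0$ with
\begin{equation}\label{bounds}
C^{-1}F_0\le F_1\le CF_0,\qquad |\nabla F_s|\le CF_s,\qquad |\ell_1-\ell_0|\le C .
\end{equation}

The first of these bounds implies $\Omega_0=\Omega_1$. Indeed, for $y\in\Omega_0$
the strictly convex function $F_0-\la y,\cdot\ra$ has a critical point, so it
tends to $+\infty$ at infinity. The larger function $CF_1-\la y,\cdot\ra$ then
attains a minimum. Thus $y/C\in\Omega_1$, and so $y\in\Omega_1$. The reverse
inclusion is symmetric. We may therefore define
$\Phi=(\nabla F_1)^{-1}\circ\nabla F_0$.

Put $f_s=F_s-\ell_s$, so that $D^2f_s=D^2F_s$. By (\ref{euler}),
$$
d\mu_s:=e^{-f_s}dx=e^{-\la b,\nabla F_s\ra}\det D^2F_s\,dx .
$$
So $\nabla F_s$ carries $\mu_s$ to the measure $e^{-\la b,y\ra}dy$ on
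$\Omega_0=\Omega_1$, and hence $\Phi_*\mu_0=\mu_1$. This measure is finite,
because the second bound in (\ref{bounds}) says that $|y|\le C\la b,y\ra$ on
$\Omega_s$. By the third bound the affine function $\ell_1-\ell_0$ is constant,
and hence $\nabla f_1\circ\Phi=\nabla f_0$.

Proposition \ref{key} now gives $a\in\R^n$ with $\nabla F_0(x)=\nabla F_1(x+a)$.
Pairing with $b$ we obtain $F_0(x)=F_1(x+a)$. Thus $\rho_0=h^*\rho_1$ for
$h=\exp(\frac12\sum a_jZ_j)\in G$, first on the image of $\pi$ and then, by
density, on all of $C(S)$.
\end{proof}

\end{document}
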